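\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\size}{\mathrm{size}}

\title{A short proof that propositional formula minimization \\ is \(\Sigma_2^p\)-complete under many-one reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Minimum Equivalent Expression problem one has to decide whether a
propositional formula can be rewritten using at most \(k\) variable
occurrences. Jaakkola recently showed that this problem is
\(\Sigma_2^p\)-complete under polynomial-time many-one reductions,
strengthening the Turing completeness result of Buchfuhrer and Umans.
We give a simpler, self-contained proof by a direct reduction from
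\(\exists\forall\)-satisfiability. It needs neither weighted formulas nor a
structure theorem for small formulas. Instead, it uses the fact that when a
formula is multiplied out into a DNF and into a CNF, a term and a clause
always have exactly one leaf in common.
\end{abstract}

\section{Introduction}

How hard is it to find the shortest way of writing a propositional formula?
The decision version of this question is the Minimum Equivalent Expression
(MEE) problem, in which length is measured by counting variable occurrences.
It is one of the standard examples of a problem in \(\Sigma_2^p\).

The question of its completeness appears in the 1979 book of Garey and
Johnson~\cite{GareyJohnson1979}. Hemaspaandra and
Wechsung~\cite{HemaspaandraWechsung2002} proved MEE hard for parallel access
to NP, and Umans~\cite{Umans2001} settled the variant for DNF formulas.
Buchfuhrer and Umans~\cite{BuchfuhrerUmans2011} then obtained
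\(\Sigma_2^p\)-completeness of MEE under Turing reductions. Completeness
under many-one reductions was established in October 2026 by
Jaakkola~\cite{Jaakkola2026}, who attributes the proof to GPT-Sol-6.1.
That proof imports the hardness of Succinct Set Cover from~\cite{Umans1999}
and a lemma on weighted formula size from~\cite{BuchfuhrerUmans2011}. Its
main step uses two very heavy variables \(q,r\) to show that every small
equivalent formula can be rearranged into the shape
\(\alpha\lor(r\land\beta)\), with the function computed by \(\alpha\)
completely determined.

In this note we prove the same theorem without these three ingredients.
We never rearrange the small formula or identify what its subformulas
compute. We only pick one clause of its CNF expansion and one term of its DNF
expansion, and observe that on a negative instance they would share two
leaves, which is impossible. The only result that we use without proof is the
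\(\Sigma_2^p\)-completeness of \(\exists\forall\)-satisfiability.

Several parts of the argument come from earlier work. Our formula \(\phi\) is
a modification of the one in~\cite{Jaakkola2026}, and so is our threshold,
which rests on the idea from that paper of charging variables for both of
their polarities. Making a variable expensive by turning it into a block of
variables is the weighting technique of~\cite{BuchfuhrerUmans2011}.
Lemma~\ref{lem:forcing} is a standard encoding, in the spirit of the
Shortest Implicant Core problem of~\cite{Umans2001}.
Lemma~\ref{lem:cross} is the easy direction of Gurvich's characterization of
read-once functions~\cite{Gurvich1977,KarchmerEtAl1993}, applied to the
leaves of an arbitrary formula. Our contribution is to set up the reduction
so that this lemma can replace the structural analysis.

\medskip

\noindent\textbf{Use of AI.}
The argument and the text of this note were produced by the AI model Claude,
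starting from~\cite{Jaakkola2026}.

\section{Preliminaries}

Formulas are built from variables and the constants \(\top,\bot\) with the
connectives \(\neg,\land,\lor\). An \textbf{assignment} gives every variable
a value in \(\{0,1\}\). The symbols \(\models\) and \(\equiv\) denote
entailment and equivalence, and \([n]:=\{1,\dots,n\}\). The \textbf{size}
of \(\phi\), written \(\size(\phi)\), is the number of occurrences of
variables in \(\phi\), and \(L(\phi)\) is the least size of a formula
equivalent to \(\phi\).

\begin{center}
\fbox{%
\begin{minipage}{0.92\linewidth}
\textsc{Minimum Equivalent Expression (MEE)}

\medskip
\textbf{Input:} A pair \((\phi,k)\), where \(\phi\) is a formula and
\(k\in\mathbb{N}\).

\smallskip
\textbf{Question:} Does \(L(\phi)\leq k\) hold?
\end{minipage}%
}
\end{center}

De Morgan's laws bring any formula into \textbf{negation normal form} (NNF)
without changing its size. An NNF formula is a tree of \(\land\)- and
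\(\lor\)-gates whose \textbf{leaves} are labelled by literals or constants.
We distinguish between different leaves with the same label. A
\textbf{positive leaf} of a variable \(p\) is a leaf labelled \(p\), and a
\textbf{negative leaf} of \(p\) is a leaf labelled \(\neg p\). The following
lemma records what happens when such a tree is multiplied out.

\begin{lemma}\label{lem:cross}
Every NNF formula \(\psi\) has two families of sets of leaves, called its
\emph{terms} and its \emph{clauses}, with the following properties.
\begin{enumerate}
\item An assignment makes \(\psi\) true iff it makes all leaves of some term true.
\item An assignment makes \(\psi\) false iff it makes all leaves of some clause false.
\item Each term has exactly one leaf in common with each clause.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction. If \(\psi\) is a leaf, then \(\{\psi\}\) is its only term
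and its only clause. The terms of \(\alpha\lor\beta\) are those of \(\alpha\)
and those of \(\beta\), and its clauses are the unions of a clause of
\(\alpha\) with a clause of \(\beta\). The first two properties are clear.
The third is inherited because every term lies entirely within \(\alpha\) or
entirely within \(\beta\). For \(\alpha\land\beta\), exchange the roles of
terms and clauses.
\end{proof}

\section{Main result}

\begin{theorem}[Jaakkola~\cite{Jaakkola2026}]\label{thm:main}
Under polynomial-time many-one reductions, \(\mathrm{MEE}\) is complete for
\(\Sigma_2^p\).
\end{theorem}

\noindent For membership, accept if \(k\geq\size(\phi)\). Otherwise guess a
constant, or a constant-free NNF formula of size at most \(k\) over the
variables of \(\phi\), and check in coNP that it is equivalent to \(\phi\).
For hardness we start from the following problem, which is
\(\Sigma_2^p\)-complete under polynomial-time many-one
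reductions~\cite{Stockmeyer1976,Wrathall1976}.

\begin{center}
\fbox{%
\begin{minipage}{0.92\linewidth}
\(\exists\forall\)-\textsc{Satisfiability}

\medskip
\textbf{Input:} A formula \(\chi(x_1,\dots,x_m,\bar y)\) with \(m\geq1\).

\smallskip
\textbf{Question:} Is \(\chi(a,\bar y)\) a tautology for some
\(a\in\{0,1\}^m\)?
\end{minipage}%
}
\end{center}

\noindent Given \(\chi\), let \(n:=2m\), take new variables
\(x_{m+1},\dots,x_n\), and define
\[
\theta:=\bigwedge_{i=1}^m(x_i\lor x_{m+i})\;\land\;
\Bigl(\chi\lor\bigvee_{i=1}^m(x_i\land x_{m+i})\Bigr).
\]
Note that \(\theta\) is true if all the \(x_i\) are \(1\), and false if they
are all \(0\). Call a set \(I\subseteq[n]\) \textbf{forcing} if
\(\bigwedge_{i\in I}x_i\models\theta\).

\begin{lemma}\label{lem:forcing}
The instance \(\chi\) is positive iff some forcing set has at most \(m\)
elements.
\end{lemma}

\begin{proof}
If \(\chi(a,\bar y)\) is a tautology, let
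\(I:=\{i\mid a_i=1\}\cup\{m+i\mid a_i=0\}\). An assignment satisfying
\(\bigwedge_{i\in I}x_i\) satisfies every \(x_i\lor x_{m+i}\), and either it
satisfies some \(x_i\land x_{m+i}\) or it gives \((x_1,\dots,x_m)\) the value
\(a\). Hence \(I\) is forcing. Conversely, let \(I\) be forcing with
\(|I|\leq m\), and set \(x_i=1\) exactly for \(i\in I\). Then \(\theta\)
holds for all \(\bar y\). So \(I\) meets each of the \(m\) pairs
\(\{i,m+i\}\), necessarily just once, and therefore \(\chi\) holds for all
\(\bar y\).
\end{proof}

\subsection{The reduction}

Let \(W:=2\,\size(\theta)+n+1\) and \(M:=(m+1)W\). Take pairwise disjoint
blocks \(P_1,\dots,P_n,R\) of new variables with \(|P_i|=W\) and \(|R|=M\).
Write \(P:=P_1\cup\dots\cup P_n\) and
\[
\pi_i:=\bigvee_{p\in P_i}p,\qquad
\pi:=\bigvee_{i=1}^n\pi_i,\qquad
\rho:=\bigvee_{p\in R}p,\qquad
\tau:=\bigvee_{i=1}^n(\neg x_i\land\neg\pi_i).
\]
For \(I\subseteq[n]\) define
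\[
\phi_I:=\bigl(\pi\land(\theta\lor\tau)\bigr)\lor
\Bigl(\rho\land\Bigl(\theta\lor\bigvee_{i\in I}\pi_i\Bigr)\Bigr).
\]
The reduction maps \(\chi\) to the pair \((\phi,K)\), where
\[
\phi:=\phi_{[n]}\qquad\text{and}\qquad K:=2nW+2M-1.
\]
This clearly takes polynomial time. Directly from the definition,
\begin{equation}\label{eq:value}
\phi\text{ has the same value as }
\begin{cases}
\pi\lor\rho & \text{when \(\theta\) is true},\\
\pi\land(\tau\lor\rho) & \text{when \(\theta\) is false}.
\end{cases}
\end{equation}

The idea is that any formula for \(\phi\) must spend \(2nW+M\) leaves on the
two polarities of the variables in \(P\) and on the variables in \(R\). What
remains of the budget is enough to repeat \(m\) of the blocks \(P_i\), but
not \(m+1\) of them, and not the block \(R\). The repeated blocks will turn
out to form a forcing set.

By Lemma~\ref{lem:forcing}, it is enough to prove that there is a forcing
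set with at most \(m\) elements iff \(L(\phi)\leq K\).

\subsection{Left to right direction}

Let \(I\) be forcing with \(|I|\leq m\). Then
\[
\size(\phi_I)=2nW+M+|I|W+2\,\size(\theta)+n\leq 2nW+M+mW+(W-1)=K.
\]
We check that \(\phi_I\equiv\phi\). If \(\theta\) is true, both formulas have
the value of \(\pi\lor\rho\). If \(\theta\) is false and \(\tau\) is true,
both have the value of \(\pi\). Finally, suppose that \(\theta\) and \(\tau\)
are false. As \(I\) is forcing, \(x_i\) is false for some \(i\in I\), and as
\(\tau\) is false, \(\pi_i\) is true for this \(i\). So both formulas have
the value of \(\rho\). Hence \(L(\phi)\leq K\).

\subsection{Right to left direction}

Let \(\psi\equiv\phi\) be an NNF formula of size at most \(K\). We evaluate
\(\psi\) by means of~\eqref{eq:value}.

First set all the \(x_i\) to \(1\) and all variables in \(P\cup R\) to \(0\),
with \(\bar y\) arbitrary. Then \(\theta\) is true and \(\psi\) is false, so
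some clause \(C\) of \(\psi\) has only false leaves. Switching any single
\(p\in P\cup R\) to \(1\) makes \(\psi\) true, so it makes a leaf of \(C\)
true. Thus
\begin{equation}\label{eq:clause}
C\text{ contains a positive leaf of every variable in }P\cup R.
\end{equation}

Every \(p\in P_i\) also has a negative leaf. To see this, set
\(x_1,\dots,x_n\) and the variables in \(P_i\cup R\) to \(0\), and the rest
of \(P\) to \(1\). Then \(\theta\) and \(\rho\) are false, while \(\tau\) and
\(\pi\) are true (as \(n\geq2\)), so \(\psi\) is true. Switching \(p\) to
\(1\) falsifies \(\tau\) and hence \(\psi\), which is possible only if
\(p\) has a negative leaf.

We have found \(2nW+M\) leaves, and \(\size(\psi)<2nW+2M\). Let \(U\) be the
set of variables in \(P\cup R\) that have exactly one positive leaf. Every
other variable in \(P\cup R\) contributes a further leaf, so there are fewer
than \(M=(m+1)W\) of them. Consequently \(U\) meets \(R\), and the set
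\[
J:=\{i\in[n]\mid P_i\cap U=\emptyset\}
\]
has at most \(m\) elements.

We finish by showing that \(J\) is forcing. If it is not, some assignment
\(v\) makes \(x_j\) true for all \(j\in J\) and makes \(\theta\) false. Since
\(\theta\) has no variables from \(P\cup R\), we can choose \(v\) so that the
true variables in \(P\cup R\) are exactly those in \(U\). Then \(\rho\) is
true, and so is \(\pi_i\) for every \(i\notin J\). It follows that \(\tau\)
is false and, as \(|J|<n\), that \(\pi\) is true. So \(v\) satisfies
\(\psi\), and some term \(D\) of \(\psi\) has only true leaves under \(v\).

Changing \(v\) to \(0\) on \(P\) falsifies \(\pi\) and hence \(\psi\).
Therefore \(D\) contains a positive leaf of a variable in \(U\cap P\).
Changing \(v\) to \(0\) on \(R\) instead falsifies \(\tau\lor\rho\) and hence
\(\psi\). Therefore \(D\) also contains a positive leaf of a variable in
\(U\cap R\). A variable in \(U\) has only one positive leaf, and
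by~\eqref{eq:clause} that leaf belongs to \(C\). So \(C\) and \(D\) have two
leaves in common, contrary to Lemma~\ref{lem:cross}. Thus \(J\) is forcing,
and Theorem~\ref{thm:main} is proved.\qed

\end{document}
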